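\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\title{Mixed-mode oscillations in a nonlinear neuron model with resets:
a counting proof of the signature theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubin, Signerska-Rynkowska, Touboul and Vidal showed that, in the
non-overlapping regime of a planar integrate-and-fire model, the rotation number
of the adaptation map determines the pattern of spikes and small oscillations.
We give a short proof of their theorem that quotes no result from rotation
theory. It rests on one estimate: the number of small oscillations accompanying
any $n$ consecutive spikes is within one of $n\varrho$. This estimate yields the
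rotation number $\varrho$, convergence when $\varrho$ is rational, and the
signature. The required properties of the adaptation map are derived from the
differential equation through Liouville's formula. The conclusion is slightly
stronger than the original one, since a rational rotation number always produces
a true periodic orbit, disjoint from the discontinuity.
\end{abstract}

\section{Introduction}

A neuron displays mixed-mode oscillations (MMOs) when its spikes are interspersed
with small oscillations of the voltage. Rubin, Signerska-Rynkowska, Touboul and
Vidal~\cite{RSTV} found that planar integrate-and-fire models produce such
patterns when the reset line cuts the spiraling stable manifold of a saddle.
Successive resets are then governed by a discontinuous interval map, the
adaptation map of~\cite{TB}. Their central result \cite[Theorem~4.3]{RSTV} treats
the case in which this map has two increasing branches whose images do not
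overlap. It states that a single number, the rotation number, decides between
tonic spiking, periodic MMOs and non-periodic MMOs, and gives the length of every
burst in the periodic case. The purpose of this paper is to prove that theorem
from the equations of the model by a shorter route.

The proof in~\cite{RSTV} draws on the theory of discontinuous circle maps, which
goes back to Keener~\cite{Keener}. The rotation number and the periodic orbits
come from Rhodes and Thompson~\cite{RT}, with three cases according to whether a
periodic orbit exists or only arises as a left or right limit. Convergence of the
other orbits comes from Brette~\cite{Brette}. The signature is then deduced from
the cyclic order of a periodic orbit~\cite{KH}. The most direct complete account
known to us, by Granados, Alsed\`a and Krupa \cite[Section~3]{GAK}, also passes
from the rotation number to a periodic orbit, then to its ordering, and finally
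to its itinerary. The link between order-preserving circle maps and codings of
rotations is also treated by Gambaudo, Lanford and Tresser~\cite{GLT} and by
Kozyakin~\cite{Koz}.

Here we count small oscillations along an arbitrary orbit. The counting error,
that is, the deviation of the count from $n\varrho$, varies by at most one. When
$\varrho$ is rational, the error is eventually periodic, and the signature can be
read off by starting the count where the error is largest. No periodic orbit has
to be constructed beforehand, and none has to be ordered. The ingredients are
classical. The block count and the monotonicity argument are those of Poincar\'e's
theory (see \cite[Chapter~11]{KH}), and the passage from balanced counts to an
integer-part formula is an idea of Morse and Hedlund~\cite{MH} (see
\cite[Chapter~2]{Loth}). Our contribution is to combine them into a direct proof,
and to observe that the infinite slope of the adaptation map rules out the two
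limiting cases of~\cite{RT}. The effect of an infinite slope on periodic orbits
that collide with a discontinuity has been studied in~\cite{DGS}.

Section~\ref{sec:model} presents the model and the hypotheses.
Section~\ref{sec:map} derives the shape of the adaptation map, so that no result
of~\cite{RSTV} has to be assumed. The theorem is stated and proved in
section~\ref{sec:main}, and the proofs are compared in section~\ref{sec:disc}.

\section{Hybrid neuron model and MMO signatures}\label{sec:model}

The subthreshold dynamics is
\begin{equation}\label{eq:ode}
\dot v=F(v)-w+I,\qquad \dot w=\eps(bv-w),
\end{equation}
with $\eps,b>0$. As in \cite{RSTV1,RSTV}, the function $F$ is $C^3$ and strictly
convex, $\lim_{v\to-\infty}F'(v)<0$, and $F(v)\geq cv^{2+\eta}$ for large $v$,
for some $c,\eta>0$. A \emph{spike} is a blow-up $v\to+\infty$ at a finite time
$t^*$. The trajectory then restarts from $(v_R,\gamma w(t^{*-})+d)$, where
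$0<\gamma\leq1$ and $d\geq0$. If the trajectory of $(v_R,w)$ spikes, its restart
point is written $(v_R,\Phi(w))$. This defines the \emph{adaptation map} $\Phi$.

We work in the regime of \cite[Section~4]{RSTV}. The equilibria are an unstable
focus $(v_-,bv_-)$ and a saddle $(v_+,bv_+)$, with $v_R<v_-<v_+$. One branch of
the stable manifold $\W^s$ of the saddle spirals out of the focus. Both branches
of the unstable manifold $\W^u$ end in a spike, and the two resulting reset values
of $w$ are denoted by $\beta<\alpha$. Let $w_1<w_2$ be the ordinates of the two
lowest points of $\W^s$ on the line $v=v_R$, and put
\[
w^*=F(v_R)+I,\qquad \D=[\beta,\alpha]\setminus\{w_1\}.
\]
We keep the labels of~\cite{RSTV} for the hypotheses:
\begin{description}
\item[(C1)] $\beta<w_1<\alpha<w_2$;
\item[(C2)] $\alpha<w^*$;
\item[(C3)] $\Phi(\beta)\geq\beta$ and $\Phi(\alpha)\geq\beta$;
\item[(C4)] the \emph{non-overlapping case}: (C1)--(C3) hold and
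$\Phi(\alpha)\leq\Phi(\beta)$.
\end{description}

Small oscillations are counted in whole turns around the focus, with the
convention of \cite[Section~4]{RSTV}. Their number between a reset at $w\in\D$
and the next spike is
\[
s(w)=0\quad\text{if } w<w_1,\qquad s(w)=1\quad\text{if } w>w_1 .
\]

\begin{definition}
An orbit $y_n=\Phi^n(y)$, $y\in\D$, is \emph{nonsingular} if it never meets
$w_1$. It is \emph{asymptotically regular} if it converges to a periodic orbit of
$\Phi$. It has the \emph{signature} $\LL_1^1\cdots\LL_p^1$ if it eventually
repeats groups of $\LL_1,\dots,\LL_p$ spikes, each group being followed by one
small oscillation. Such an MMO is a mixed-mode \emph{bursting} oscillation (MMBO)
if some $\LL_i\geq2$.
\end{definition}

A trajectory that is reset at $w_1$ tends to the saddle and stops firing.
Statements about spike patterns therefore concern nonsingular orbits, as they do
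in~\cite{RSTV}. Also as in~\cite{RSTV}, the word \emph{chaotic} means
non-periodic.

\section{The adaptation map}\label{sec:map}

The next statement collects everything we need about $\Phi$. These properties
were obtained in \cite[Theorem~3.1]{RSTV}, where the behavior of the derivative
is proved by smooth linearization at the saddle.

\begin{theorem}\label{thm:map}
Assume {\rm(C1)--(C3)}. Then:
\begin{enumerate}
\item $\Phi$ is defined and $C^1$ on $\D$, with $\inf_{\D}\Phi'>0$, and the time
from reset to spike is continuous on $\D$;
\item $\Phi(w_1^-)=\alpha$ and $\Phi(w_1^+)=\beta$;
\item $\Phi'(w)\to+\infty$ as $w\to w_1$.
\end{enumerate}
\end{theorem}

We first deal with the blow-up. The function $g(v)=F(v)+I-bv$ is strictly convex
and vanishes at $v_\pm$, so it is positive for $v>v_+$. Moreover, $v/g(v)$ is
integrable at $+\infty$. Let
\[
E=\{(v,w):\ v>v_+,\ w<bv\}.
\]

\begin{lemma}\label{lem:escape}
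{\rm(a)} A trajectory that enters $E$ stays there, has $\dot v>0$, and spikes.
For $V>v_+$ and $u<bV$, the limit $P(u)$ of $w$ along the trajectory of $(V,u)$
is finite, and $P$ is $C^1$ with $P'>0$. The time to the spike is continuous
in $u$.

{\rm(b)} Until it enters $E$, a trajectory satisfies $v\leq\max(v_+,w(0)/b)$. If
it never enters $E$, it is the focus or lies on $\W^s$.
\end{lemma}

\begin{proof}
(a) In $E$ we have $\dot v=g(v)+bv-w>g(v)>0$. On the half-line $w=bv$, $v>v_+$,
the vector field is $(g(v),0)$ and points into $E$. Hence $E$ is forward
invariant, and the trajectory of $(V,u)$ is a graph $w=W(v)$, $v\geq V$, with
\[
0<\frac{dW}{dv}=\frac{\eps(bv-W)}{g(v)+bv-W}\leq\frac{\eps(bv-u)}{g(v)} .
\]
The bound is integrable, so $P(u)$ is finite. The travel time to a level $V'$ and
the solution of the variational equation at that level are
\[
\int_V^{V'}\frac{dv}{g+bv-W},\qquad
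\frac{\partial W(V')}{\partial u}
=\exp\Big(-\eps\int_V^{V'}\frac{g\,dv}{(g+bv-W)^2}\Big).
\]
(The second formula is also used in~\cite{RSTV}.) Both integrands lie between $0$
and $1/g$, so both integrals converge uniformly in $u$ as $V'\to\infty$. This
proves (a).

(b) Let $M=\max(bv_+,w(0))$. Outside $E$, the inequality $w\geq bv_+$ implies
$w\geq bv$, hence $\dot w\leq0$. Thus $w\leq M$, and consequently $v\leq M/b$,
until the trajectory enters $E$.

Suppose that it never does. Then $\dot v\geq F(v)+I-M>0$ for very negative $v$,
so $v$ is bounded below, and so is $w$ by~\eqref{eq:ode}. By the
Poincar\'e--Bendixson theorem~\cite{Perko}, the limit set of this bounded
trajectory is an equilibrium, a closed orbit, or a union of equilibria and orbits
connecting them. A closed orbit has index one, so it would separate the focus from
the saddle; this is impossible because $\W^s$ joins them. The focus is repelling
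and lies in the limit set of no other trajectory. The saddle has no homoclinic
orbit, because both branches of $\W^u$ spike. Therefore a trajectory other than
the focus converges to the saddle.
\end{proof}

\begin{proof} \emph{of Theorem~\ref{thm:map}.}
Fix $V>\max(v_+,\alpha/b)$. By Lemma~\ref{lem:escape} and (C1), the trajectory of
$(v_R,w)$, $w\in\D$, meets the line $v=V$ exactly once, transversally and inside
$E$. The same holds for both branches of $\W^u$. The time $T(w)$ and the ordinate
$H(w)$ of this crossing are $C^1$ on $\D$. Hence $\Phi=\gamma P\circ H+d$ is
$C^1$, and the time to the spike is continuous.

Let $X$ be the vector field~\eqref{eq:ode}, and let $\xi(t)$ be the derivative of
the solution with respect to the initial ordinate $w$. Both solve the variational
equation along the trajectory. By Liouville's formula, $\Delta=\det(X,\xi)$
satisfies $\dot\Delta=(\operatorname{div}X)\Delta=(F'(v)-\eps)\Delta$. We have
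$\Delta(0)=w^*-w$. Since $(0,H')=\xi(T)+T'X$, we also have
$\Delta(T)=(F(V)+I-H)H'$. Therefore
\begin{equation}\label{eq:liouville}
\Phi'(w)=\frac{\gamma\,P'(H(w))\,(w^*-w)}{F(V)+I-H(w)}\,
\exp\int_0^{T(w)}\big(F'(v(t))-\eps\big)\,dt ,
\end{equation}
which is positive by (C2).

The focus is unstable and $F$ is convex, so $F'(v_+)-\eps>F'(v_-)-\eps>0$. Choose
a small neighborhood $U$ of the saddle on which $F'(v)-\eps$ exceeds a positive
constant. The reset line is transverse to $\W^s$ at $w_1$, because $w_1<w^*$. We
now use the topological phase portrait of a saddle (the Hartman--Grobman
theorem~\cite{Perko}). As $w\to w_1$ from one side, the trajectory up to time
$T(w)$ consists of three pieces. The first converges to a fixed finite arc of
$\W^s$. The second lies in $U$, and its duration tends to infinity. The third
converges to a fixed finite arc of $\W^u$ ending on $v=V$. The two sides of $w_1$
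lead to different branches of $\W^u$.

It follows that the one-sided limits of $\Phi$ at $w_1$ are $\alpha$ and $\beta$
in some order. The order is fixed by $\Phi(w_1^-)>\Phi(\beta)\geq\beta$.
In~\eqref{eq:liouville}, the fraction has positive one-sided limits. The first and
third pieces contribute a bounded amount to the integral, and the contribution of
the second tends to $+\infty$. Hence $\Phi'\to+\infty$ at $w_1$. Since $\Phi'$ is
continuous and positive on $\D$, its infimum is then positive.
\end{proof}

\section{Adaptation map in the non-overlapping case}\label{sec:main}

From now on we assume (C4). Put $J=(\beta,\alpha]$ and $\theta=\alpha-\beta$. Let
$f$ be the map equal to $\Phi$ on $J\setminus\{w_1\}$, with $f(w_1)=\alpha$, and
set $s(w_1)=0$. By Theorem~\ref{thm:map}, $f:J\to J$ has two strictly increasing
branches,
\[
(\beta,w_1]\longrightarrow(\Phi(\beta),\alpha],\qquad
(w_1,\alpha]\longrightarrow(\beta,\Phi(\alpha)].
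\]
In particular, all but countably many orbits are nonsingular. Since
$\Phi(\beta)\in J$, it is enough to consider orbits that start in $J$.

\begin{definition}
The \emph{lift} $\Psi:\R\to\R$ and its \emph{rotation number} at $x$ are
\[
\Psi(y+k\theta)=f(y)+(s(y)+k)\theta\quad(y\in J,\ k\in\Z),\qquad
\varrho(\Psi,x)=\lim_{n\to\infty}\frac{\Psi^n(x)-x}{n\theta}.
\]
\end{definition}

This is the lift used in~\cite{RSTV}. It commutes with translation by $\theta$ and
maps $J$ increasingly onto $(\Phi(\beta),\Phi(\alpha)+\theta]$. By (C4) this
interval has length at most $\theta$, so $\Psi$ is strictly increasing on $\R$.

\begin{theorem}\label{thm:main}
Assume {\rm(C4)}. The limit $\varrho=\varrho(\Psi,x)$ exists for every $x\in\R$,
is independent of $x$, and lies in $[0,1]$. It is rational if and only if $\Phi$
has a periodic orbit in $\D$. If $\varrho=p/q$ in lowest terms, every nonsingular
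orbit converges to a periodic orbit in $\D$ of least period $q$, and its
interspike intervals are asymptotically $q$-periodic. Every nonsingular orbit
fires as follows.
\begin{enumerate}
\item[(i)] For $\varrho=0$: asymptotically regular tonic spiking, eventually
without small oscillations.
\item[(ii)] For $\varrho=1$: asymptotically regular MMOs with signature $1^1$.
\item[(iii)] For $\varrho=p/q$ with $1\leq p<q$: asymptotically regular MMBOs with
signature $\LL_1^1\cdots\LL_p^1$. Here $\LL_i=l_{i+1}-l_i$, where
$0<l_1<\dots<l_p<q$ are the integers $l$ in this range with
$(lp/q \bmod 1)\geq(q-p)/q$, and $l_{p+1}=l_1+q$.
\item[(iv)] For irrational $\varrho$: chaotic MMOs. There is no fixed point or
periodic orbit, small oscillations recur forever, and their pattern is not
eventually periodic.
\end{enumerate}
\end{theorem}

\noindent{\sc Remark.} The last convention in (iii) is printed as $l_{p+1}=q+1$
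in the arXiv version of~\cite{RSTV}. The two agree when $l_1=1$. In general the
$\LL_i$ must add up to $q$, which forces $l_{p+1}=l_1+q$, and the examples
in~\cite{RSTV} follow this rule. For instance, $\varrho=2/5$ gives
$(l_1,l_2,l_3)=(2,4,7)$ and the signature $2^13^1$.

\medskip

For $y\in J$, let $S_n(y)=\sum_{j=0}^{n-1}s(f^j(y))$ be the number of small
oscillations before the $n$th spike. By induction,
\begin{equation}\label{eq:count}
\Psi^n(y)=f^n(y)+\theta S_n(y),\qquad S_{m+n}(y)=S_m(y)+S_n(f^m(y)).
\end{equation}
Call $k$ the \emph{index} of the points of $J+k\theta$. The index is a
nondecreasing function on $\R$, and $S_n(y)$ is the index of $\Psi^n(y)$.

\begin{lemma}\label{lem:count}
There is $\varrho\in[0,1]$ such that $|S_n(y)-n\varrho|\leq1$ for all $y\in J$
and $n\geq0$.
\end{lemma}

\begin{proof}
Any $y,z\in J$ satisfy $y<z+\theta$. Hence $\Psi^n(y)<\Psi^n(z)+\theta$, and so
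$S_n(y)\leq S_n(z)+1$. With $a_n=\min_J S_n$, this gives $a_n\leq S_n\leq a_n+1$.
Cut $mn$ spikes into $m$ blocks of length $n$, or into $n$ blocks of length $m$:
\[
m\,a_n\leq S_{mn}(y)\leq n\,(a_m+1).
\]
Thus $a_n/n\leq(a_m+1)/m$ for all $m,n\geq1$. For
$\varrho=\sup_{n\geq1}a_n/n$, both $n\varrho$ and $S_n(y)$ therefore lie in
$[a_n,a_n+1]$.
\end{proof}

\begin{proof} \emph{of Theorem~\ref{thm:main}.}
Fix $y\in J$ and write $y_n=f^n(y)$. By Lemma~\ref{lem:count}
and~\eqref{eq:count}, $\varrho$ is the rotation number at every point, and it is
the frequency of the symbol $1$ in the sequence $s(y_n)$. An eventually periodic
sequence has a rational frequency. Hence a periodic orbit forces $\varrho$ to be
rational, and (iv) follows.

Now let $\varrho=p/q$ in lowest terms, and consider the counting error
$e_n=S_n(y)-n\varrho$.

\emph{Convergence.} The map $G=\Psi^q-p\theta$ is increasing, so its orbits are
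monotone. In particular, for each $r\in\{0,\dots,q-1\}$, the sequence
\[
G^k(\Psi^r(y))=y_{r+kq}+\theta\,\big(S_{r+kq}(y)-kp\big),\qquad k\geq0,
\]
is monotone. Its index $S_{r+kq}(y)-kp=e_{r+kq}+r\varrho$ is then a monotone
sequence of integers. By Lemma~\ref{lem:count} this sequence is bounded, hence
eventually constant. Thus $e_n$ is eventually $q$-periodic, and $y_{r+kq}$ is
eventually monotone in $k$, with a limit $z_r\in[\beta,\alpha]$.

\emph{Signature.} Among the times from which $e_n$ is $q$-periodic, choose $N$
with $e_N$ maximal. For all $l\geq0$, Lemma~\ref{lem:count} and maximality give
\[
-1\leq S_l(y_N)-l\varrho=e_{N+l}-e_N\leq0 .
\]
Equality on the left would make $l\varrho$ an integer. Then $q$ would divide $l$,
and the difference would be $0$. So the left inequality is strict, that is,
\begin{equation}\label{eq:floor}
S_l(y_N)=\lfloor l\varrho\rfloor\qquad(l\geq0).
\end{equation}
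Consequently $s(y_{N+l})=\lfloor(l+1)\varrho\rfloor-\lfloor l\varrho\rfloor$,
which equals $1$ exactly when $(l\varrho\bmod1)\geq1-\varrho$. This never happens
for $\varrho=0$ and always happens for $\varrho=1$, giving the patterns (i) and
(ii). For $1\leq p<q$, it happens at $p$ residues $l_1,\dots,l_p$ modulo $q$, none
of them $0$, because multiplication by $p$ permutes the residues. The small
oscillations at times $N+l_i$ and $N+l_{i+1}$ are separated by
$\LL_i=l_{i+1}-l_i$ spikes. These $p$ numbers add up to $q>p$, so one of them is
at least $2$. This is the pattern (iii).

\emph{The limit avoids the discontinuity.} Let the orbit be nonsingular, and put
$\delta_n=|y_{n+q}-y_n|$, so that $\delta_n\to0$. If some $\delta_n$ vanishes, the
$z_r$ are points of the orbit and lie in $\D$. Suppose that none does. For
$n\geq N$, the points $y_n$ and $y_{n+q}$ are on the same side of $w_1$, so
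$\delta_{n+1}=\Phi'(\zeta_n)\delta_n$ for some $\zeta_n$ between them. Hence
\[
\delta_{n+q}/\delta_n=\Phi'(\zeta_n)\cdots\Phi'(\zeta_{n+q-1}).
\]
If some $z_r$ were equal to $w_1$, then by Theorem~\ref{thm:map} one of these
factors would tend to $+\infty$, while the others are at least
$\inf_{\D}\Phi'>0$. This would give $\delta_{n+q}>\delta_n$ for all large $n$,
contradicting $\delta_n\to0$.

So all $z_r$ lie in $\D$, and by continuity $\Phi(z_r)=z_{r+1}$, with $r$ taken
modulo $q$. The least period $m$ of this cycle divides $q$ and satisfies
$S_m(z_0)/m=p/q$, so $m=q$. The interspike intervals converge to those of the
cycle by Theorem~\ref{thm:map}. Since nonsingular orbits exist, a rational
$\varrho$ yields a periodic orbit in $\D$, and the proof is complete.
\end{proof}

\medskip
\noindent{\sc Remark.} Following~\cite{RT}, the authors of~\cite{RSTV} also speak
of a periodic orbit in two limiting cases. With $G=\Psi^q-p\theta$, these are
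$G>\mathrm{id}$ with $G(x_0^-)=x_0$, and $G<\mathrm{id}$ with $G(x_0^+)=x_0$. In
either case, an orbit of $G$ starting on the corresponding side of $x_0$ moves
towards $x_0$ without crossing it. It is bounded, so $\varrho=p/q$.
Theorem~\ref{thm:main} then gives $G$ a fixed point, a contradiction. Neither case
occurs, and the theorem holds with either meaning of ``periodic orbit''.

\medskip
\noindent{\sc Remark.} Nonsingularity was used only in the last step. If an orbit
that meets $w_1$ is continued by the rule $f(w_1)=\alpha$, it still follows the
patterns (i)--(iv). For rational $\varrho$, the last step shows that it is
eventually periodic or converges to a periodic orbit in $\D$.

\section{Discussion}\label{sec:disc}

The original proof imports four results on circle maps: the existence of the
rotation number, the existence of a possibly one-sided periodic orbit, the
convergence of other orbits, and the cyclic order of periodic points. Here their
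work is done by Lemma~\ref{lem:count} and two observations on the counting error.
The error is eventually periodic, and starting at its maximum
gives~\eqref{eq:floor}. The signature is thus obtained for every orbit at once,
from the monotonicity of the lift alone.

On the side of the flow, the single identity~\eqref{eq:liouville} gives both the
monotonicity of the branches and their infinite slope, without a smooth
linearization theorem. In~\cite{RSTV} the infinite slope is an obstacle, since it
excludes results on contracting maps. In the present proof it keeps the limiting
cycle away from $w_1$. This removes the limiting cases and shows that the spike
timing, as well as the signature, becomes periodic.

The argument depends on (C4) through the first line of the proof of
Lemma~\ref{lem:count}. It does not apply to the overlapping case
of~\cite{RSTV}, where different orbits can have different rotation numbers.

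\end{document}
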